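\documentclass[12pt,letterpaper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hplus}{\mathbb H^{+}}
\newcommand{\Hminus}{\mathbb H^{-}}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\Rhat}{\widehat{\mathbb R}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Non-Blaschke point divisors via Harnack's inequality]
{Three omitted values and non-Blaschke point divisors via Harnack's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tang, Cui, He, Hu, Li, Wang, and Yu constructed a real meromorphic function on
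$\mathbb C$ which takes each of $0,1,\infty$ infinitely often but only on the
real axis, and whose $a$-points violate the Blaschke condition in both
half-planes for every other value $a$. We give a short proof of their full
theorem. As in the earlier constructions, the function comes from the modular
covering of an infinite Farey polygon. Harnack's inequality and Liouville's
theorem replace the comparison domain, the Green-function estimates, and the
orbit counting, and no cusp coordinates are needed.
\end{abstract}

\maketitle

\section{Introduction}

A meromorphic function has \emph{bounded type} in a domain when it can be
written there as $U/V$ with $U$ and $V$ bounded and holomorphic. Nevanlinna
showed in 1925 that a function of finite order, meromorphic in the plane, has
bounded type in any half-plane where it omits three values
\cite{Nevanlinna1925}. Ostrovskii reached the same conclusion under a weaker
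growth restriction \cite{Ostrovskii1961}. For functions defined only in a
half-plane, the elliptic modular function is a counterexample. Eremenko,
Kulikov, and Sodin studied functions that omit three values in a neighborhood
of a closed half-plane, and they drew attention to the question left open by
Nevanlinna \cite[Question~2]{EKS2026}.

\begin{problem}\label{prob:nevanlinna}
Does Nevanlinna's theorem hold for all meromorphic functions on $\C$, with no
restriction on growth?
\end{problem}

The answer is negative, as shown by He and Zhang \cite{HeZhang2026} and by
Tang, Cui, He, Hu, Li, Wang, and Yu \cite{Tang2026}. The second paper proves a
stronger statement about individual values, and our purpose is to give a
simpler proof of that statement.

Let $\Hplus$ and $\Hminus$ be the open upper and lower half-planes, and put
$\Chat=\C\cup\{\infty\}$ and $\Rhat=\R\cup\{\infty\}$. We call $F$
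\emph{real} when $F(\overline z)=\overline{F(z)}$. The \emph{$a$-point
divisor} of $F$ is the set of solutions of $F(z)=a$, repeated according to
multiplicity. The \emph{Blaschke condition} for a divisor $Z$ in $\Hplus$ or
$\Hminus$ is
\[
 \sum_{z\in Z}\frac{|\im z|}{1+|z|^2}<\infty .
\]

\begin{theorem}[{\cite[Theorem~1.1]{Tang2026}}]\label{thm:main}
There is a real meromorphic function $F$ on $\C$ with the following
properties.
\begin{enumerate}
\item The sets $F^{-1}(0)$, $F^{-1}(1)$, and $F^{-1}(\infty)$ are infinite
subsets of $\R$.
\item For each $a\in\Chat\setminus\{0,1,\infty\}$, the $a$-point divisor of
$F$ violates the Blaschke condition both in $\Hplus$ and in $\Hminus$.
\item $F$ has bounded type neither in $\Hplus$ nor in $\Hminus$.
\end{enumerate}
\end{theorem}

The proof rests on two observations. First, the heights of the $a$-points of
the modular function in one period strip have infinite sum. Otherwise this
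sum would be a nonconstant positive harmonic function of
$a\in\C\setminus\{0,1\}$. Second, if a thin layer along $\R$ is removed from
$\Hplus$ and the remaining domain is mapped conformally back onto $\Hplus$,
then points well above the layer keep a fixed fraction of their Blaschke
weight. This follows from Harnack's inequality, whatever the shape of the
layer. It then suffices to let the layer become thin quickly enough at
$+\infty$.

\subsection{Related work}

The idea of uniformizing an infinite Farey polygon, composing with the modular
function, and reflecting is taken from \cite{HeZhang2026,Tang2026}. Eremenko
\cite{Eremenko2026} has since parametrized the functions obtained in this way
by trees. He also carries out the reflection in one step, as we do, but does
not address the Blaschke condition. Choosing the depth of the polygon interval
by interval, so as to capture a large part of a divergent quantity, is the
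diagonal method of He and Zhang. Moving orbit points to the right by even
integers comes from \cite{Tang2026}. The sum of heights in a period strip
appears in \cite[Section~3.3]{EKS2026}, where it is estimated by counting
coprime pairs. Our proof of its divergence adapts the classical argument,
associated with Myrberg, that the covering group of a surface without a Green
function is of divergence type; see \cite[Chapter~XI]{Tsuji1959}.

The simplification lies in the estimates. The proof in \cite{Tang2026} builds
a comparison domain from the Cauchy transform of a Gaussian, bounds its Green
function by bi-Lipschitz estimates, and applies the asymptotics of the totient
sum to an explicit family of matrices in $\Gamma(2)$. The proof in
\cite{HeZhang2026}, which answers Problem~\ref{prob:nevanlinna} but does not
treat individual values, uses Green-weighted spherical area, lattice-point
counting, and the Hopf lemma. The local examples of \cite{EKS2026} use
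counting together with Kellogg's theorem. Here the corresponding work is done
by Lemmas~\ref{lem:divergence} and~\ref{lem:harnack}, which involve neither
arithmetic nor boundary regularity. Unlike \cite{Tang2026}, we do not give an
explicit rate at which the boundary of the polygon approaches $\R$; the
theorem does not require one.

\subsection{Declaration of AI usage}

This paper was written by an AI system, and its proof has not been formalized.
The Lean verification reported in \cite{Tang2026} is independent of the
argument given here.

\subsection{Paper organization}

Section~2 recalls the classical tools and proves that the sum of heights
diverges. Section~3 contains the lower bound for positive harmonic functions.
Section~4 constructs the polygon and the function $F$ from an arbitrary
sequence of positive numbers. Section~5 chooses that sequence and proves
Theorem~\ref{thm:main}.

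\section{The modular covering and a divergent series}

We use Harnack's inequality in the following form. If $\phi$ maps a domain $D$
conformally onto the unit disc with $\phi(p)=0$, then every positive harmonic
function $u$ on $D$ satisfies
\begin{equation}\label{eq:harnack}
 u(w)\ge\frac{1-|\phi(w)|}{1+|\phi(w)|}\,u(p)
 \ge\frac{1-|\phi(w)|^2}{4}\,u(p)\qquad(w\in D).
\end{equation}
We also use Harnack's theorem: a series of positive harmonic functions on a
domain that converges at one point has a harmonic sum. See
\cite[Section~1.3]{Ransford1995} for both facts.

Let $T$ be the closure in $\Chat$ of
\[
 \{w\in\Hplus:\ 0<\re w<1,\ |w-\tfrac12|>\tfrac12\}.
\]
It is a circular triangle with vertices $0,1,\infty$. The \emph{Farey
triangles} are $T$ and the triangles obtained from it by repeated reflection
in sides. They include the translates $T+m$, $m\in\Z$. The next proposition
summarizes the classical construction of the modular function; see
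\cite[Chapter~7, Sections~3.4--3.5]{Ahlfors1979}.

\begin{proposition}\label{prop:modular}
The Farey triangles have disjoint interiors and cover $\Hplus$, and a compact
subset of $\Hplus$ meets only finitely many of them. There is a holomorphic
universal covering $\lambda:\Hplus\to\C\setminus\{0,1\}$ with
$\lambda(w+2)=\lambda(w)$ that maps the interior of each Farey triangle
conformally onto $\Hplus$ or $\Hminus$. Each of these conformal maps extends
to a homeomorphism between the closures in $\Chat$, taking the vertices to
$0,1,\infty$ in some order.
\end{proposition}

The triangles $T+m$ cover the half-plane $\im w>1/2$. A fiber of $\lambda$
therefore has at most two points there modulo $2$. In particular, $\im w$ is
bounded on each fiber.

Let $\Gamma$ be the deck group of $\lambda$. Since the covering is universal,
$\Gamma$ acts freely and transitively on each fiber. It contains the group
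$\Gamma_\infty$ of translations by even integers. Choose one representative
from each coset $\Gamma_\infty\gamma$, list these as
$\gamma_1=\mathrm{id},\gamma_2,\ldots$, and put
\[
 y_k(\tau)=\im\gamma_k(\tau)\qquad(\tau\in\Hplus).
\]
Each $y_k$ is a positive harmonic function that depends only on the coset of
$\gamma_k$.

\begin{lemma}\label{lem:divergence}
The series $\sum_k y_k(i)$ diverges.
\end{lemma}

\begin{proof}
Otherwise $E=\sum_k y_k$ is harmonic in $\Hplus$, by Harnack's theorem. Right
multiplication by an element of $\Gamma$ permutes the cosets, so $E$ is
$\Gamma$-invariant. Hence $E=u\circ\lambda$, where $u$ is positive and
harmonic on $\C\setminus\{0,1\}$. By Liouville's theorem $u$ is constant.
This is impossible, because $E(\tau)\ge y_1(\tau)=\im\tau$.

For completeness, we recall the proof of this form of Liouville's theorem. Fix
$b\in\C\setminus\{0,1\}$. For $t>0$, the function
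\[
 u(\zeta)+t\log\frac{|\zeta-b|^3}{|\zeta(\zeta-1)|}
\]
is harmonic on $\C\setminus\{0,1,b\}$ and tends to $+\infty$ at $0$, $1$, and
$\infty$. Outside a small circle $|\zeta-b|=r$, it is therefore at least its
minimum on that circle. Letting $t\to0$ and then $r\to0$ gives $u\ge u(b)$.
Since $b$ is arbitrary, $u$ is constant.
\end{proof}

\section{A Harnack estimate}

For real $s$ and $t$, let $Q(s,t)$ denote the quadrant
$\{\zeta:\re\zeta>s,\ \im\zeta>t\}$.

\begin{lemma}\label{lem:harnack}
Let $w=x+iy\in\Hplus$. If $h$ is positive and harmonic in a domain containing
the half-plane $\im\zeta>1/2$ and the quadrant $Q(x-1,y/2)$, then
\[
 h(w)\ge\frac{h(i)}{16}\cdot\frac{y}{1+|w|^2}.
\]
\end{lemma}

\begin{proof}
The function $\phi(\zeta)=(\zeta-i)/\zeta$ maps the half-plane
$\im\zeta>1/2$ conformally onto the unit disc, and
$1-|\phi(\zeta)|^2=(2\im\zeta-1)/|\zeta|^2$. Thus \eqref{eq:harnack} gives
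\begin{equation}\label{eq:high}
 h(\zeta)\ge\frac{\im\zeta}{4|\zeta|^2}\,h(i)\qquad(\im\zeta\ge1),
\end{equation}
which settles the case $y\ge1$. If $y<1$, the disc with center $x+i$ and
radius $1-y/2$ lies in $Q(x-1,y/2)$, and $w$ is at distance $1-y$ from its
center. Applying \eqref{eq:harnack} in this disc and then \eqref{eq:high}, we
obtain
\[
 h(w)\ge\frac{y/2}{2-3y/2}\,h(x+i)
 \ge\frac y4\cdot\frac{h(i)}{4(1+x^2)}.\qedhere
\]
\end{proof}

\section{A Farey polygon and Schwarz reflection}

\begin{proposition}\label{prop:reflection}
For any positive numbers $\varepsilon_1,\varepsilon_2,\ldots$, there is a
conformal map $\Phi$ of $\Hplus$ onto a domain $\Omega\subset\Hplus$ with the
following properties.
\begin{enumerate}
\item $\Omega$ contains the half-plane $\im w>1/2$ and all the quadrants
$Q(n,\varepsilon_n)$, $n\ge1$.
\item $\Phi^{-1}(w)\to\infty$ as $w\to\infty$ in $\Omega$.
\item $\lambda\circ\Phi$ extends to a real meromorphic function $F$ on $\C$
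for which $F^{-1}(0)$, $F^{-1}(1)$, and $F^{-1}(\infty)$ are infinite subsets
of $\R$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $m\in\Z$, let $\delta_m$ be the least of $1/2$ and the numbers
$\varepsilon_n$ with $1\le n\le m$. Start with the triangle $T+m$, whose lower
boundary is the semicircle over $[m,m+1]$. As long as the lower boundary
contains a semicircle of height at least $\delta_m$, attach the Farey triangle
immediately below it. This replaces the semicircle by two smaller ones. Each
step uses a new triangle meeting the compact set
$[m,m+1]\times[\delta_m,1/2]\subset\Hplus$, so the process stops.

Do this for every $m$. Apart from the point $\infty$, the union of all the
triangles used is a set
\[
 P=\{x+iy:y\ge g(x)\},
\]
where $g$ is continuous on $\R$ and $0\le g<\delta_m$ on $[m,m+1]$. Hence
$\Omega=\{x+iy:y>g(x)\}$ satisfies (1).

By Proposition~\ref{prop:modular}, $\lambda$ extends continuously to each
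triangle, with values in $\Chat$. Each attached triangle meets the earlier
ones over $[m,m+1]$ in exactly one side, and the pieces over adjacent unit
intervals meet in a vertical side. The extensions agree in the interior of
such a side, and therefore at its endpoints. Since only finitely many
triangles lie over each unit interval, we obtain a continuous map
$\lambda:P\to\Chat$. The graph of $g$ is a union of sides, so $\lambda$ maps
it into $\Rhat$. As $\delta_m\le1/2$, at least one triangle was attached below
$T+m$, and its three vertices lie on the graph. Thus $\lambda$ takes each of
the values $0,1,\infty$ infinitely often on the graph.

The graph of $g$ together with $\infty$ is a Jordan curve in $\Chat$. By the
theorems of Riemann and Carath\'eodory \cite[Chapter~2]{Pommerenke1992}, there
is a conformal map $\Phi$ of $\Hplus$ onto $\Omega$ that extends to a
homeomorphism of the closures in $\Chat$. We normalize it by
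$\Phi(\infty)=\infty$. Then (2) holds, and $\Phi$ maps $\R$ onto the graph.

The function $f=\lambda\circ\Phi:\Hplus\cup\R\to\Chat$ is continuous and maps
$\R$ into $\Rhat$. In $\Hplus$ it is holomorphic and omits $0,1,\infty$. Apply
the Schwarz reflection principle to $f$ near each real point where $f$ is
finite, and to $1/f$ near each real point where $f=\infty$. It follows that
the formula $F(\overline z)=\overline{f(z)}$ extends $f$ to a real meromorphic
function $F$ on $\C$. This function omits $0,1,\infty$ off $\R$ and takes each
of them infinitely often on $\R$, which proves (3).
\end{proof}

\section{Failure of the Blaschke condition}

We now prove Theorem~\ref{thm:main}. For each $n\ge1$, use
Lemma~\ref{lem:divergence} to choose $N_n$, and then define $\varepsilon_n$,
so that
\begin{equation}\label{eq:choice}
 \sum_{k\le N_n}y_k(i)\ge n^2,
 \qquad
 \varepsilon_n=\frac1n\min_{k\le N_n}y_k(i).
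\end{equation}
Let $\Omega$, $\Phi$, and $F$ be given by Proposition~\ref{prop:reflection}.
Then assertion (1) of the theorem holds. Define a positive harmonic function
$h$ on $\Omega$ by
\[
 h(\Phi(z))=\im\Bigl(-\frac1z\Bigr)=\frac{\im z}{|z|^2}
 \qquad(z\in\Hplus).
\]

Fix $a\in\C\setminus\{0,1\}$ and a point $\tau$ with $\lambda(\tau)=a$. Let
$w_k$ be the translate of $\gamma_k(\tau)$ by an even integer that lies in the
strip $0\le\re w<2$. The $w_k$ belong to the fiber $\lambda^{-1}(a)$, so they
form a bounded set. They are distinct, because $\Gamma$ acts freely and the
$\gamma_k$ lie in different cosets. By \eqref{eq:harnack} with $D=\Hplus$ and
$p=i$, there is $\kappa>0$, depending only on $\tau$, such that
\begin{equation}\label{eq:uniform}
 \im w_k=y_k(\tau)\ge\kappa\,y_k(i)\qquad\text{for all }k.
\end{equation}

For all sufficiently large $n$ and all $k\le N_n$, the point $w=w_k+2n$
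therefore satisfies
\[
 \re w\ge n+1,\qquad
 \im w\ge\kappa n\varepsilon_n\ge2\varepsilon_n,\qquad
 1+|w|^2\le5n^2 .
\]
Since $Q(n,\varepsilon_n)\subset\Omega$, the first two inequalities show that
$w\in\Omega$ and that Lemma~\ref{lem:harnack} applies at $w$. The points
$z_{n,k}=\Phi^{-1}(w_k+2n)$ are $a$-points of $F$ in $\Hplus$, and different
pairs $(n,k)$ give different points. By
Proposition~\ref{prop:reflection}(2), they satisfy $|z_{n,k}|\ge1$ once $n$ is
large. For every sufficiently large $n$, Lemma~\ref{lem:harnack},
\eqref{eq:uniform}, and \eqref{eq:choice} now give
\[
 \sum_{k\le N_n}\frac{\im z_{n,k}}{1+|z_{n,k}|^2}
 \ge\frac12\sum_{k\le N_n}h(w_k+2n)
 \ge\frac{h(i)}{160\,n^2}\sum_{k\le N_n}\im w_k
 \ge\frac{\kappa\,h(i)}{160}.
\]
Summing over $n$ shows that the $a$-points of $F$ in $\Hplus$ violate the
Blaschke condition. The $a$-points in $\Hminus$ are the conjugates of the
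$\overline a$-points in $\Hplus$, so they violate it as well. This proves
assertion (2).

The zeros of a bounded holomorphic function in $\Hplus$ or $\Hminus$ satisfy
the Blaschke condition unless the function vanishes identically
\cite[Chapter~II]{Garnett2007}. If $F=U/V$ in one of these half-planes, with
$U$ and $V$ bounded and holomorphic, then $U-2V$ vanishes on the $2$-point
divisor of $F$. Assertion (2) forces $U-2V\equiv0$, that is, $F\equiv2$,
contrary to assertion (1). This proves assertion (3), and with it
Theorem~\ref{thm:main}.\qed

\end{document}
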